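\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[total={6.5in,8.75in}, top=1.2in, left=1.0in, includefoot]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\conn}{\operatorname{conn}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\uG}{\underline{G}}
\newcommand{\uT}{\underline{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rbar}{\bar\rho_\ell^{\mathrm{ss}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Component groups of $\ell$-adic and mod $\ell$ monodromy]{A short proof that $\ell$-adic and mod $\ell$ monodromy\\ have the same component group}
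\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a semisimple compatible system of $\ell$-adic representations of a number field, arising from geometry. Dai and Hui showed that for large $\ell$ its algebraic monodromy group and its full algebraic envelope have the same component group. We give a short proof, in which one explicit symmetric Laurent polynomial detects the identity component both in characteristic zero and modulo $\ell$. Apart from the defining properties of the envelopes, it uses only Chebotarev's theorem and textbook facts about tori.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Compatible systems}
Let $K$ be a number field with absolute Galois group $\Gal_K$. For a prime $\ell$, write $S_\ell$ for the set of places of $K$ above $\ell$. A \emph{compatible system} \cite[Chap.~I]{Se98} consists of continuous representations
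$$\rho_\ell:\Gal_K\to\GL_n(\Q_\ell),$$
one for each prime $\ell$, for which one can find a finite set $S$ of places and polynomials $P_v$ with rational coefficients such that, at every finite place $v\notin S\cup S_\ell$,
\begin{enumerate}[(a)]
\item $\rho_\ell$ is unramified, and
\item the image under $\rho_\ell$ of a Frobenius element at $v$ has characteristic polynomial $P_v$.
\end{enumerate}
The system is \emph{semisimple} when all its members are. As in \cite{DH24}, it \emph{arises from geometry} when every $\rho_\ell$ is a subquotient of a finite sum $\bigoplus_i H^{w_i}_{\text{\'et}}(X_{i,\overline K},\Q_\ell(m_i))$, where the smooth projective $K$-varieties $X_i$ and the integers $w_i,m_i$ do not depend on $\ell$.

\subsection{Monodromy groups and their envelopes}
Fix a semisimple compatible system. The \emph{algebraic monodromy group} $\bG_\ell\subset\GL_{n,\Q_\ell}$ is the Zariski closure of the image of $\rho_\ell$. Serre \cite{Se81} showed that there is a single finite Galois extension $K^{\conn}/K$ with
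$$\rho_\ell^{-1}(\bG_\ell^\circ(\Q_\ell))=\Gal_{K^{\conn}}\qquad\text{for all }\ell.$$

Let $\rbar:\Gal_K\to\GL_n(\F_\ell)$ be the semisimplified reduction of $\rho_\ell$, and let $\bar\Gamma_\ell$ be its image. Modulo $\ell$, the role of $\bG_\ell^\circ$ is played by the \emph{algebraic envelope} $\uG_\ell$. It was introduced by Serre \cite{Se86} for abelian varieties and by Hui \cite{Hu15,Hu23} in general, and the next statement serves as its definition.

\begin{thm}[{\cite[Theorems 2.11 and 3.1]{Hu23}}]\label{env}
If the system arises from geometry, then there are a finite Galois extension $L/K$, an integer $C\geq1$, and connected reductive subgroups $\uG_\ell\subset\GL_{n,\F_\ell}$ for $\ell\gg0$ such that:
\begin{enumerate}[(i)]
\item $\rbar(\Gal_L)$ is contained in $\uG_\ell(\F_\ell)$, with index at most $C$;
\item the $\uG_\ell$ have bounded formal characters (see \S\ref{types});
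\item $\uG_\ell$ acts semisimply on the ambient space.
\end{enumerate}
These properties characterize $\uG_\ell$ for $\ell\gg0$.
\end{thm}

By uniqueness, $\bar\Gamma_\ell$ normalizes $\uG_\ell$ for $\ell\gg0$. The resulting group $\widehat{\uG}_\ell:=\bar\Gamma_\ell\cdot\uG_\ell$, whose identity component is $\uG_\ell$, is the \emph{full algebraic envelope} of \cite{DH24}.

\subsection{Main results}
We give a new proof of the following theorem of Dai and Hui.

\begin{thm}[{\cite[Theorem 1.3]{DH24}}]\label{main}
For a semisimple compatible system arising from geometry and all sufficiently large $\ell$, the homomorphism
$$\Gal_K\longrightarrow\widehat{\uG}_\ell(\F_\ell)/\uG_\ell(\F_\ell)$$
induced by $\rbar$ has kernel $\Gal_{K^{\conn}}$. Hence there are natural isomorphisms
$$\pi_0(\bG_\ell)\simeq\Gal(K^{\conn}/K)\simeq\pi_0(\widehat{\uG}_\ell).$$
\end{thm}

Geometry is needed only to know that the envelopes exist. What we prove is the following.

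\begin{thm}\label{general}
Let $\{\rho_\ell\}_\ell$ be any semisimple compatible system. Suppose that connected reductive subgroups $\uG_\ell\subset\GL_{n,\F_\ell}$ are given for $\ell\gg0$, and that they satisfy (i) and (ii) of Theorem~\ref{env} for some $L$ and $C$. Then for all sufficiently large $\ell$,
$$\{\sigma\in\Gal_K:\ \rbar(\sigma)\in\uG_\ell(\F_\ell)\}=\Gal_{K^{\conn}}.$$
\end{thm}

In particular, the conclusion of Theorem~\ref{main} holds for every system to which \cite[Theorem 3.1]{Hu23} attaches envelopes, with no hypothesis on Frobenius tori.

\subsection{Connections to earlier works}
The proof in \cite{DH24} treats the two inclusions by separate methods. That $\Gal_{K^{\conn}}$ maps into $\uG_\ell$ is quoted from \cite[Proposition 3.14]{Hu23}, which follows Hui--Larsen \cite[Theorem 4.5]{HL20} and depends on the existence of maximal Frobenius tori. For the converse, Dai and Hui first show that the envelopes come from finitely many reductive group schemes over some $\Z[1/N]$, using highest weight theory and the $\ell$-independence of formal bi-characters. This makes the Lang--Weil bound \cite{LW54} uniform for certain hypersurfaces in $\uG_\ell$, and that bound is played against a density theorem \cite{Ra98}. None of these ingredients is used here, and both inclusions are proved.

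Two of our ideas have earlier sources. Separating components by an integral class function that is nonzero at the identity is Serre's method \cite{Se81}, and Dai and Hui already reduce such a function modulo $\ell$. Serre's function, recalled in \cite[Lemma 3.3]{DH24}, comes from realizing a representation of the component group in a tensor space in characteristic zero. Ours has a similar shape, but it is read off from the equations of a maximal torus, so it detects the identity component in characteristic $\ell$ as well. Secondly, the passage from $g^d$ to $g$ through a maximal torus in Lemma~\ref{root} is a variant of the use of regular elements in \cite[\S4]{LP92} and \cite[Theorem 4.5]{HL20}. We replace regularity by a finite part of Borel's neatness condition \cite[\S17]{Bo69}, which the identity matrix satisfies. For the relation between $K^{\conn}$ and torsion in the group generated by Frobenius eigenvalues, see also \cite{LP97}.

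\subsection{Outline of the article}
Section 2 defines the polynomial $f$ and proves two lemmas about it, neither of which involves Galois representations. Section 3 applies them to the cosets of $\Gal_L$ in $\Gal_K$.

\section{A polynomial that detects identity components}

\subsection{Formal characters}\label{types}
Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. For $a\in\Z^n$ and a diagonal matrix $x=\mathrm{diag}(x_1,\dots,x_n)$, put $x^a:=x_1^{a_1}\cdots x_n^{a_n}$. Over any field, the subtori of the diagonal torus are the groups
$$T_\Lambda:=\{x:\ x^a=1\text{ for all }a\in\Lambda\},$$
where $\Lambda\subset\Z^n$ is a subgroup with $\Z^n/\Lambda$ torsion-free. The character group of $T_\Lambda$ is $\Z^n/\Lambda$.

We say that a connected reductive subgroup $G\subset\GL_{n,F}$ over a field $F$ has \emph{type $\Lambda$} if the maximal tori of $G_{\overline F}$ are conjugate to $T_\Lambda$ under $\GL_n(\overline F)$. Every such $G$ has a type. A family of such groups, over possibly different fields, has \emph{bounded formal characters} if finitely many types suffice for the whole family.

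\subsection{The polynomial}\label{poly}
Fix an integer $d\geq1$ and a finite set $\cF$ of types. Choose a finite set $A\subset\Z^n$, stable under permutations of the coordinates, that contains all $e_i-e_j$ with $i\neq j$ and a generating set of each $\Lambda\in\cF$. Define
$$f(x):=\prod_{a\in A}\bigl(1+x^{a}+x^{2a}+\cdots+x^{(d-1)a}\bigr).$$
This Laurent polynomial is symmetric, so it is an integral polynomial in the elementary symmetric functions and $(x_1\cdots x_n)^{-1}$. It therefore defines a regular function on $\GL_{n,\Z}$, also denoted by $f$, which depends only on the characteristic polynomial. We have $f(1)=d^{|A|}$. Since $y^d-1=(y-1)(1+y+\cdots+y^{d-1})$, an invertible diagonal matrix $x$ over a field with $f(x)\neq0$ satisfies
\begin{equation}\label{neat}
(x^a)^d=1\ \Longrightarrow\ x^a=1\qquad\text{for all }a\in A.
\end{equation}

\begin{lem}\label{root}
Let $F$ be a field in which $d\neq0$, and let $G\subset\GL_{n,F}$ be a connected reductive subgroup of type $\Lambda\in\cF$. If $g\in\GL_n(F)$ satisfies $g^d\in G(F)$ and $f(g)\neq0$, then $g\in G(F)$.
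\end{lem}

\begin{proof}
We may assume that $F$ is algebraically closed. Let $g=su$ be the Jordan decomposition. Then $s^d$ and $u^d$ lie in $G$, being the Jordan components of $g^d$. The closed subgroup generated by $u$ is trivial or $\mathbb{G}_a$ in characteristic zero, and is finite of order prime to $d$ otherwise. In both cases $u^d$ generates the same closed subgroup, so $u\in G$.

The semisimple element $s^d$ lies in a maximal torus of $G$ \cite[11.10]{Bo91}, and after a change of basis this torus is $T_\Lambda$. Note that $f(s)=f(g)\neq0$. By \eqref{neat} for $a=e_i-e_j$, distinct eigenvalues of $s$ have distinct $d$th powers. By interpolation $s$ is a polynomial in $s^d$, so $s$ is diagonal. Now \eqref{neat} gives $s^a=1$ for all $a\in A\cap\Lambda$. These $a$ generate $\Lambda$, and thus $s\in T_\Lambda\subset G$.
\end{proof}

\subsection{Cosets of bounded index}
In characteristic zero we will find points where $f\neq0$ by Zariski density. The next lemma is the substitute over $\F_\ell$.

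\begin{lem}\label{coset}
Let $C\geq1$ be an integer, and let $\ell$ be sufficiently large in terms of $d,\cF,A,C$. Let $\uG\subset\GL_{n,\F_\ell}$ be a connected reductive subgroup of type $\Lambda\in\cF$, and let $H\subset\uG(\F_\ell)$ be a subgroup of index at most $C$. Then for every $g\in\uG(\F_\ell)$, the function $f$ is not identically zero on $gH$.
\end{lem}

\begin{proof}
Suppose that $\ell>\max(C,d)$ and that $f$ vanishes on $gH$. We will bound $\ell$.

Put $N:=C!$, so that $H$ contains the $N$th power of every element of $\uG(\F_\ell)$. Let $g=su$ be the Jordan decomposition in $\uG(\F_\ell)$. The order of $u$ is a power of $\ell$, hence prime to $N$. Thus $u\in H$ and $gH=sH$. Choose a maximal torus $\uT$ of the connected centralizer $Z_{\uG}(s)^\circ$ that is defined over $\F_\ell$ \cite[18.2]{Bo91}. Over $\overline\F_\ell$ it is conjugate, within this centralizer, to a maximal torus of $\uG$ containing $s$. So $\uT$ is itself a maximal torus of $\uG$ containing $s$.

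By conjugating $\uT$ to $T_\Lambda$ over $\overline\F_\ell$, identify its character group with $X:=\Z^n/\Lambda$. The weights of $\uT$ on $\overline\F_\ell^{\,n}$ become the images of $e_1,\dots,e_n$, and $f$ restricts on $\uT$ to $\sum_{\mu\in M}c_\mu\mu$, where the finite set $M\subset X$ and the integers $c_\mu$ depend only on $f$ and $\Lambda$. Our assumption gives
$$0=f(st^N)=\sum_{\mu\in M}c_\mu\,\mu(s)\,\mu(t)^N\qquad\text{for all }t\in\uT(\F_\ell).$$
Some coefficient $c_\mu\mu(s)$ is nonzero, because $\sum c_\mu=f(1)=d^{|A|}$ is prime to $\ell$. By linear independence of characters of the group $\uT(\F_\ell)$, there are $\mu\neq\mu'$ in $M$ such that $N(\mu-\mu')$ is trivial on $\uT(\F_\ell)$.

Let $\Fr$ be the Frobenius endomorphism of $\uT$. It acts on $X$ as $\ell w$, where $w$ is an automorphism of $X$ that permutes the weights, since $\uT\subset\GL_n$ is defined over $\F_\ell$. The Lang map $t\mapsto\Fr(t)t^{-1}$ is a separable isogeny of $\uT$ with kernel $\uT(\F_\ell)$ \cite[\S16]{Bo91}, so every character trivial on $\uT(\F_\ell)$ factors through it. Hence
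$$N(\mu-\mu')=\ell w(\nu)-\nu$$
for some $\nu\in X$, and $\nu\neq0$ as $X$ is torsion-free. Give $X\otimes\R$ the norm whose unit ball is the convex hull of the weights and their negatives. This norm depends only on $\Lambda$, and $w$ preserves it. Therefore
$$(\ell-1)\|\nu\|\leq N\|\mu-\mu'\|.$$
Here $\mu,\mu'$ lie in the finite set $M$, and $\|\nu\|$ is at least the length of a shortest nonzero vector of $X$. Since $\cF$ is finite, this bounds $\ell$.
\end{proof}

\section{Comparison of component groups}

\subsection{Proof of Theorem \ref{general}}
After enlarging $L$ and $C$, we may assume that $K^{\conn}\subset L$. Fix a prime $p$. Let $f$ be the polynomial of \S\ref{poly}, formed with $d:=[L:K]$ and a finite set $\cF$ containing a type of $\bG_p^\circ$ and a type of each $\uG_\ell$. For every $\sigma\in\Gal_K$ we have $\sigma^d\in\Gal_L$, and so
\begin{equation}\label{power}
\rho_p(\sigma)^d\in\bG_p^\circ(\Q_p)\qquad\text{and}\qquad\rbar(\sigma)^d\in\uG_\ell(\F_\ell).
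\end{equation}

For each $\ell$, the function $f\circ\rho_\ell:\Gal_K\to\Z_\ell$ is continuous, and its reduction modulo $\ell$ is $f\circ\rbar$. Its value on a Frobenius element at $v\notin S\cup S_\ell$ is a rational number $r_v$ determined by $P_v$, hence independent of $\ell$. By Chebotarev's theorem, the Frobenius elements at the places outside any finite set are dense in $\Gal_K$.

Let $c$ be a coset of $\Gal_L$ in $\Gal_K$. It is open, and it is either contained in or disjoint from $\Gal_{K^{\conn}}$. Likewise $\rbar(c)$ is either contained in or disjoint from $\uG_\ell(\F_\ell)$. There are finitely many cosets, so it suffices to show for each one that these two alternatives match when $\ell\gg0$.

\smallskip
\emph{Case 1: $c\subset\Gal_{K^{\conn}}$.}
The Zariski closure of $\rho_p(\Gal_L)$ is a subgroup of finite index in $\bG_p^\circ$, hence equals it. So $\rho_p(c)$ is Zariski dense in $\bG_p^\circ$ too. As $f(1)\neq0$, the open subset of $c$ on which $f\circ\rho_p\neq0$ is nonempty. Choose in it a Frobenius element $\tau$ at a place $v\notin S\cup S_p$. Then $r_v\neq0$, so $f(\rbar(\tau))=r_v\bmod\ell$ is nonzero for $\ell\gg0$. By \eqref{power} and Lemma~\ref{root}, $\rbar(\tau)\in\uG_\ell(\F_\ell)$. Thus $\rbar(c)\subset\uG_\ell(\F_\ell)$ for $\ell\gg0$.

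\smallskip
\emph{Case 2: $c\cap\Gal_{K^{\conn}}=\emptyset$.}
No element of $\rho_p(c)$ lies in $\bG_p^\circ$, so $f\circ\rho_p$ vanishes on $c$ by \eqref{power} and Lemma~\ref{root}. Hence $r_v=0$ whenever $v\notin S\cup S_p$ has a Frobenius element in $c$. By density and continuity, $f\circ\rho_\ell$ vanishes on $c$ for every $\ell$. Thus $f$ vanishes on $\rbar(c)$, which is a coset of $H:=\rbar(\Gal_L)$. By Lemma~\ref{coset}, for $\ell\gg0$ this coset is not contained in $\uG_\ell(\F_\ell)$, and so it is disjoint from $\uG_\ell(\F_\ell)$.
\qed

\subsection{Proof of Theorem \ref{main}}
The algebraic envelopes satisfy (i) and (ii) of Theorem~\ref{env}, so Theorem~\ref{general} gives the assertion about the kernel. The maps from $\Gal_K$ to $\pi_0(\bG_\ell)$ and to $\pi_0(\widehat{\uG}_\ell)$ are surjective by the definitions of $\bG_\ell$ and $\widehat{\uG}_\ell$. For $\ell\gg0$ both have kernel $\Gal_{K^{\conn}}$, so they identify both groups with $\Gal(K^{\conn}/K)$.
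\qed

\begin{remark}
The proof of Theorem~\ref{general} uses $K^{\conn}$ only as the field cut out by $\pi_0(\bG_p)$ for the one prime $p$. As $p$ is arbitrary, Serre's theorem that this field is independent of $p$ follows, for these systems, from the same argument.
\end{remark}

\end{document}
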